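# Milnor numbers and log canonical thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a non-rational isolated hypersurface singularity in $n$ variables with log canonical threshold $c$ has Milnor number at least $4^{-c}(n/c)^n$. In particular, the least Milnor number of a non-rational singularity in $n$ variables lies between $n^n/4$ and $n^n/e$.

**Contents.** 1. Introduction. 2. Divisors and Puiseux series. 3. Triangular derivations and a first estimate. 4. Passing to a critical point. 5. Proofs of the main results. 6. Examples and questions.

## 1. Introduction

Let $n\ge2$ and let $f\colon(\mathbf C^n,0)\to(\mathbf C,0)$ be a holomorphic germ with an isolated critical point. Set $X=f^{-1}(0)$ and let $J=(\partial_1f,\dots,\partial_nf)$ be the Jacobian ideal. The Milnor number and the log canonical threshold of $f$ are
$$
\mu=\dim_{\mathbf C}\mathcal O_{\mathbf C^n,0}/J,
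\qquad
c=\sup\{\lambda>0;\ |f|^{-2\lambda}\text{ is integrable near }0\}.
$$
One has $0<c\le1$, and $c=1$ whenever $X$ has a rational singularity. Rational singularities are normal, so $X$ is never rational when $n=2$.

For an ideal $\mathfrak a\subset\mathcal O_{\mathbf C^n,0}$ of finite colength, de Fernex, Ein and Mustață [3] proved the sharp inequality
$$
e(\mathfrak a)\ge\bigl(n/\operatorname{lct}(\mathfrak a)\bigr)^n \tag{1.1}
$$
for the Hilbert–Samuel multiplicity. We study the corresponding problem for hypersurfaces: how small can $\mu$ be when $c$ is given? In particular, how small can $\mu$ be when $X$ is not rational?

The Fermat singularity $x_1^d+\dots+x_n^d$ with $d\ge n$ is non-rational. It has $c=n/d$ and
$$
\mu=(n/c-1)^n<e^{-c}\,(n/c)^n. \tag{1.2}
$$
Our main result says that the right hand side of (1.2) becomes a lower bound for all non-rational singularities once $e$ is replaced by $4$.

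**Theorem 1.1.** *If $X$ is not rational, then*
$$
\mu\ \ge\ \max\Bigl\{1-c,\ \frac{3-2c}{4}\Bigr\}\Bigl(\frac nc\Bigr)^n\ \ge\ 4^{-c}\Bigl(\frac nc\Bigr)^n.
$$

Let $m_n$ be the least Milnor number of a non-rational isolated hypersurface singularity in $\mathbf C^n$. Theorem 1.1 determines $m_n$ within a factor $4/e<1.48$ in every dimension.

**Corollary 1.2.** *For all $n\ge2$,*
$$
\frac{n^n}{4}\le m_n\le(n-1)^n<\frac{n^n}{e}.
$$
*Thus every isolated hypersurface singularity with $\mu<n^n/4$ is rational. The constant $1/4$ is the largest one for which this holds in all dimensions $n\ge2$.*

**Corollary 1.3.** *Every isolated hypersurface singularity in $\mathbf C^n$ satisfies*
$$
c\ge\min\Bigl\{1,\ \frac{n}{\mu^{1/n}+\log4}\Bigr\}.
$$

By (1.2), the constant $\log4=1.386\ldots$ cannot be replaced by any number smaller than $1$. We do not prove that it can be replaced by $1$, and we do not determine the exact value of $m_n$. See Question 6.4.

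The general bounds that follow from earlier work are exponentially smaller in $n$.

- Cluckers and Mustață [2] proved that the ideal $(f)+J^2$ has log canonical threshold $c$ when $X$ is not rational. Hence $\operatorname{lct}(J)\le2c$. Since $\mu=e(J)$, inequality (1.1) gives $\mu\ge2^{-n}(n/c)^n$. Theorem 1.1 replaces $2^{-n}$ by a constant independent of $n$.
- Liu, Yau and Zhang [9] recently proved a refined Durfee inequality for $n\ge4$. For a non-rational singularity of multiplicity $\nu<n$, it gives $\mu\ge(\nu-1)^n+n!$.

Teissier's conjecture, proved by Dirks and Mustață [4], bounds $c$ from below in terms of the largest polar quotients of general linear sections. Milnor numbers record only averages of these quotients. Milnor number bounds for the $F$-pure threshold in positive characteristic are studied by Svoray [11], who treats in particular plane curves.

The proof starts from a divisorial valuation computing $c$. Gaussian elimination on the coordinate vector fields produces numbers $\omega_1\ge\dots\ge\omega_n>0$ whose sum is the log discrepancy. They serve as weights even when the valuation is not monomial in any coordinate system. Each partial derivative lowers the valuation by at most $\omega_1$, and this yields the constant $1-c$, which gives no information when $c=1$.

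We then regard $f$ as a polynomial in the first variable over a valued field, and move the valuation towards a critical point of this polynomial. The move reduces the loss from $\omega_1$ to $\omega_2$ for all $n$ derivatives at once, while it at most doubles a single weight. This yields the constant $(3-2c)/4$.

Two of the tools are familiar. The critical point is supplied by the non-archimedean Rolle theorem, which for plane curves is the lemma of Kuo and Lu [8]. Measuring derivations against logarithmic vector fields is the viewpoint of Temkin's Kähler seminorm [12].

Section 2 expresses the divisorial valuation by Puiseux series. Section 3 constructs the weights and proves the first estimate. Section 4 proves the second estimate. Section 5 deduces the results above, and Section 6 contains examples and questions.

**Notation.** We write $x^u=x_1^{u_1}\cdots x_n^{u_n}$. The *leading exponent* of a non-zero polynomial is the lexicographically largest $u$ such that $x^u$ occurs in it. Thus one first maximizes $u_1$, then $u_2$, and so on. Valuations are additive, real valued and trivial on $\mathbf C^\times$, and they take the value $+\infty$ only at $0$.

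## 2. Divisors and Puiseux series

### 2.1. A divisor computing the threshold

By finite determinacy [6, Ch. I, Cor. 2.24], $f$ becomes a polynomial after a holomorphic change of coordinates. This does not affect $\mu$, $c$ or the rationality of $X$. We therefore assume $f\in\mathbf C[x_1,\dots,x_n]$. Let $U\subset\mathbf C^n$ be a Zariski open neighborhood of $0$ in which $0$ is the only singular point of $X$.

Let $\pi\colon Y\to U$ be a log resolution of $(U,X)$ which is an isomorphism over $U\setminus\{0\}$ and on which the proper transform of $X$ is smooth. For an exceptional prime divisor $E\subset Y$, set
$$
A_E=1+\operatorname{ord}_E(K_{Y/U}),\qquad N_E=\operatorname{ord}_E(f\circ\pi).
$$
We use two standard facts. First,
$$
c=\min\bigl\{1,\ \min_E A_E/N_E\bigr\}. \tag{2.1}
$$
Second, $X$ is rational if and only if the pair $(U,X)$ is purely log terminal, that is, if and only if $A_E>N_E$ for every exceptional $E$. The second fact combines inversion of adjunction with the equivalence of rational and canonical singularities in the Gorenstein case [7, 5.22, 5.24, 5.50, 5.51].

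*From now until the end of Sect. 5.1, we assume that $X$ is not rational.* By these two facts, there is an exceptional divisor $E$ such that the numbers $A=A_E$ and $N=N_E$ satisfy
$$
A=cN. \tag{2.2}
$$
We fix such an $E$.

### 2.2. Expansion along the divisor

**Lemma 2.1.** *There exist an algebraically closed field $L\supset\mathbf C$ with a valuation $v$, elements $\xi_1,\dots,\xi_n\in L$, and $\mathbf C$-derivations $D_1,\dots,D_n$ of $L$ with the following properties:*

1. *$v(D_ja)\ge v(a)$ for all $a\in L$ and all $j$.*
2. *$v(\xi_i)>0$ for all $i$, and $v(f(\xi))=N$.*
3. *$v\bigl(\det(D_j\xi_i)\bigr)=A$.*

*Proof.* Choose algebraic local parameters $y_1,\dots,y_n$ at a point of $E$ such that $E=\{y_1=0\}$. The discrete valuation ring $\mathcal O_{Y,E}$ contains the field $\mathbf C(y_2,\dots,y_n)$, and its residue field $\mathbf C(E)$ is a finite separable extension of this field. By Hensel's lemma, the completion of $\mathcal O_{Y,E}$ is isomorphic to $\mathbf C(E)[[y_1]]$ as an algebra over $\mathbf C(y_2,\dots,y_n)[y_1]$.

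Let $\kappa$ be an algebraic closure of $\mathbf C(E)$ and set
$$
L=\bigcup_{r\ge1}\kappa((y_1^{1/r})),\qquad v=\operatorname{ord}_{y_1}.
$$
By Puiseux's theorem, $L$ is algebraically closed. We obtain an embedding $\mathbf C(Y)\hookrightarrow L$ under which $v$ restricts to $\operatorname{ord}_E$. Let $\xi_i$ be the image of $x_i\circ\pi$. Since $\pi(E)=\{0\}$, property (2) holds.

Let $D_1=y_1\,\partial/\partial y_1$. For $j\ge2$, extend $\partial/\partial y_j$ from $\mathbf C(y_2,\dots,y_n)$ to its algebraic closure $\kappa$, and let $D_j$ act on $L$ coefficientwise. None of these derivations lowers the order of a series, which proves (1).

The extension $\mathbf C(Y)/\mathbf C(y_1,\dots,y_n)$ is algebraic. Hence the $D_j$ restrict to the usual derivations $y_1\partial/\partial y_1,\ \partial/\partial y_2,\dots,\partial/\partial y_n$ of $\mathbf C(Y)$. So $\det(D_j\xi_i)$ is $y_1$ times the Jacobian determinant of $\pi$, which proves (3). $\square$

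## 3. Triangular derivations and a first estimate

### 3.1. The weights

**Proposition 3.1.** *After a permutation of the coordinates, there exist numbers*
$$
\omega_1\ge\omega_2\ge\dots\ge\omega_n>0,\qquad \omega_1+\dots+\omega_n=A,
$$
*and $\mathbf C$-derivations $\theta_{k,i}$ of $L$, for $1\le k\le i\le n$, with the following properties:*

1. *$\theta_{k,i}\,\xi_j=\delta_{ij}$ for all $j\ge k$.*
2. *$v(\theta_{k,i}\,a)\ge v(a)-\omega_k$ for all $a\in L$.*
3. *$v(\theta_{2,i}\,\xi_1)\ge0$ for all $i\ge2$.*

*Proof.* The matrix $(D_j\xi_i)$ is invertible. Hence there are unique $L$-linear combinations $\theta_{1,1},\dots,\theta_{1,n}$ of $D_1,\dots,D_n$ with $\theta_{1,i}\,\xi_j=\delta_{ij}$. By Lemma 2.1 (3), their coefficient matrix $M$ satisfies $v(\det M)=-A$.

We apply Gaussian elimination with complete pivoting to $M$. Suppose that $\theta_{k,k},\dots,\theta_{k,n}$ have been constructed, satisfy (1), and are linear combinations of $D_k,\dots,D_n$. They are linearly independent by (1). Let $-\omega_k$ be the least valuation of any of their coefficients. Renumber $x_k,\dots,x_n$ and, independently, $D_k,\dots,D_n$, so that this value is attained by the coefficient $p_k$ of $D_k$ in $\theta_{k,k}$. Renumbering indices $\ge k$ preserves the properties obtained at earlier steps. Property (2) for this $k$ follows from Lemma 2.1 (1).

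For $i>k$, let $b_{k,i}\,p_k$ be the coefficient of $D_k$ in $\theta_{k,i}$, and set
$$
\theta_{k+1,i}=\theta_{k,i}-b_{k,i}\,\theta_{k,k}.
$$
These derivations satisfy (1) and are combinations of $D_{k+1},\dots,D_n$. By the choice of $p_k$, we have $v(b_{k,i})\ge0$. So all their coefficients have valuation at least $-\omega_k$, and therefore $\omega_{k+1}\le\omega_k$. Since $\theta_{2,i}\,\xi_1=-b_{1,i}$, we also get (3).

The coefficient matrix of $\theta_{1,1},\theta_{2,2},\dots,\theta_{n,n}$ is triangular with diagonal entries $p_1,\dots,p_n$, and its determinant is $\pm\det M$. Thus $\sum_k\omega_k=A$. Finally, $\theta_{n,n}\,\xi_n=1$ and (2) give $\omega_n\ge v(\xi_n)>0$. $\square$

We keep this ordering of the coordinates from now on.

**Lemma 3.2.** *If $g\in\mathbf C[x_1,\dots,x_n]$ is non-zero and has leading exponent $u$, then*
$$
v(g(\xi))\le u_1\omega_1+\dots+u_n\omega_n.
$$

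*Proof.* Set $g_0=g$ and $g_k=\partial_k^{u_k}g_{k-1}$. By induction, $g_k$ is a non-zero polynomial in $x_{k+1},\dots,x_n$ with leading exponent $(0,\dots,0,u_{k+1},\dots,u_n)$. In particular, $g_n$ is a non-zero constant.

By Proposition 3.1 (1), we have $\theta_{k,k}(h(\xi))=(\partial_kh)(\xi)$ for all $h\in\mathbf C[x_k,\dots,x_n]$. Hence $g_k(\xi)=\theta_{k,k}^{u_k}(g_{k-1}(\xi))$, and Proposition 3.1 (2) gives
$$
v(g_k(\xi))\ge v(g_{k-1}(\xi))-u_k\omega_k.
$$
Add these inequalities and use $v(g_n)=0$. $\square$

### 3.2. Counting monomials

**Lemma 3.3.** *Let $w$ be a valuation on $\mathbf C[x_1,\dots,x_n]$ with $w(x_i)>0$ for all $i$. Let $b,\lambda_1,\dots,\lambda_n$ be positive numbers such that*

1. *$w(\partial_if)\ge b$ for all $i$;*
2. *$w(g)\le\sum_iu_i\lambda_i$ for every non-zero polynomial $g$ with leading exponent $u$.*

*Then $\mu\ge b^n/(\lambda_1\cdots\lambda_n)$.*

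*Proof.* Let $R$ be the localization of $\mathbf C[x_1,\dots,x_n]$ at the origin. A polynomial with non-zero constant term has value $0$, so $w$ extends to a non-negative valuation on $R$. By (1), we have $w\ge mb$ on $J^mR$ for all $m\ge1$.

Let $V_m$ be the vector space spanned by the monomials $x^u$ with $\sum_iu_i\lambda_i<mb$. By (2), every non-zero element of $V_m$ has value less than $mb$. Hence $V_m$ injects into $R/J^mR$.

The ideal $JR$ is generated by a regular sequence of length $n$. So $J^kR/J^{k+1}R$ is free of rank $\binom{k+n-1}{n-1}$ over $R/JR$, and
$$
\dim V_m\le\dim R/J^mR=\mu\binom{m+n-1}{n}.
$$
As $m\to\infty$, the left hand side is asymptotic to $(mb)^n/(n!\,\lambda_1\cdots\lambda_n)$ and the right hand side to $\mu\,m^n/n!$. $\square$

**Proposition 3.4.** *One has*
$$
\mu\ge\frac{(N-\omega_1)^n}{\omega_1\omega_2\cdots\omega_n}.
$$

*Proof.* We have $\omega_1<A\le N$. Since $(\partial_if)(\xi)=\theta_{1,i}(f(\xi))$, Proposition 3.1 (2) gives $v((\partial_if)(\xi))\ge N-\omega_1$. By Lemma 3.2, we can apply Lemma 3.3 with $w(g)=v(g(\xi))$, $b=N-\omega_1$ and $\lambda_i=\omega_i$. $\square$

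## 4. Passing to a critical point

### 4.1. Discs and Rolle's theorem

Let $T$ be an indeterminate. For $a\in L$ and $\rho\in\mathbf R$, define
$$
v_{a,\rho}\Bigl(\sum_ja_j(T-a)^j\Bigr)=\min_j\{v(a_j)+j\rho\}. \tag{4.1}
$$
By Gauss's lemma, $v_{a,\rho}$ is a valuation on $L[T]$. It is the valuation attached to the disc $\{z;\ v(z-a)\ge\rho\}$ (cf. [1, Sect. 1.4]). The binomial formula shows that
$$
v_{a,\rho}=v_{a',\rho}\qquad\text{if }\ v(a-a')\ge\rho. \tag{4.2}
$$

**Lemma 4.1.** *Let $F=\sum_ja_j(T-a)^j\in L[T]$ be non-zero. If the minimum in (4.1) is attained at some index $j\ge2$, then $F'$ has a root $\beta\in L$ with $v(\beta-a)\ge\rho$.*

*Proof.* Non-zero integers have valuation $0$. So the minimum defining $v_{a,\rho}(F')$ is attained at the index $j-1\ge1$.

Suppose that all roots $\beta_l$ of $F'$ satisfy $v(\beta_l-a)<\rho$. Then
$$
F'=F'(a)\prod_l\Bigl(1-\frac{T-a}{\beta_l-a}\Bigr),\qquad v_{a,\rho}\Bigl(\frac{T-a}{\beta_l-a}\Bigr)>0.
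$$
Hence that minimum is attained only at the index $0$, which is a contradiction. $\square$

### 4.2. The second estimate

**Proposition 4.2.** *Set $t=\omega_2$. There exist real numbers $s\ge t$ and $d>t$ such that*
$$
s+t+\omega_3+\dots+\omega_n\le c\,d \tag{4.3}
$$
*and*
$$
\mu\ge\frac{(d-t)^n}{(2s-t)\,t\,\omega_3\cdots\omega_n}. \tag{4.4}
$$

*Proof.* For $g\in\mathbf C[x_1,\dots,x_n]$, write $\widetilde g=g(T,\xi_2,\dots,\xi_n)\in L[T]$. Set $F=\widetilde f$.

**Step 1. Choice of $s$ and $d$.** By Taylor's formula and Proposition 3.1,
$$
F=\sum_ja_j(T-\xi_1)^j,\qquad a_j=\frac{\theta_{1,1}^{\,j}(f(\xi))}{j!},\qquad v(a_j)\ge N-j\omega_1.
$$
Hence the continuous piecewise linear function
$$
\varphi(\rho)=v_{\xi_1,\rho}(F)=\min_j\{v(a_j)+j\rho\}
$$
satisfies $\varphi(\omega_1)=N$.

Let $S$ be the set of $\rho\in[t,\omega_1]$ for which this minimum is attained at some index $j\ge2$. It is closed. Put $s=\max S$ if $S\ne\emptyset$, and $s=t$ otherwise. In both cases $\varphi$ has slope at most $1$ on $[s,\omega_1]$. Therefore
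$$
\varphi(s)\ge d,\qquad\text{where }\ d=N-(\omega_1-s). \tag{4.5}
$$
By (2.2) and $c\le1$,
$$
s+t+\omega_3+\dots+\omega_n=cN-(\omega_1-s)\le c\,d.
$$
This is (4.3). It also shows that $d>t$.

**Step 2. Choice of a new center.** If $S\ne\emptyset$, let $\beta$ be a root of $F'$ given by Lemma 4.1 with $a=\xi_1$ and $\rho=s$. If $S=\emptyset$, let $\beta=\xi_1$. In both cases
$$
v(\beta-\xi_1)\ge s. \tag{4.6}
$$
Write $F=\sum_j\gamma_j(T-\beta)^j$. By (4.2), (4.5) and (4.6),
$$
v(\gamma_j)\ge d-js\qquad(j\ge0). \tag{4.7}
$$
By construction,
$$
\gamma_1=0\quad\text{or}\quad s=t. \tag{4.8}
$$
Set $r=2s-t$, so that $r\ge s$, and define
$$
w(g)=v_{\beta,r}(\widetilde g).
$$

**Step 3. The estimate $w(\partial_if)\ge d-t$.** We have
$$
\widetilde{\partial_1f}=F'=\sum_{j\ge1}j\gamma_j(T-\beta)^{j-1}.
$$
By (4.7), the value of $v_{\beta,r}$ on the $j$-th term is at least
$$
d-js+(j-1)(2s-t)=d-t+(j-2)(s-t).
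$$
This is at least $d-t$ when $j\ge2$. When $j=1$, by (4.8) either the term vanishes or the bound equals $d-t$. Hence
$$
v_{\beta,r}(F')\ge d-t. \tag{4.9}
$$

Now let $i\ge2$. Extend $\theta=\theta_{2,i}$ to a derivation of $L[T]$ by $\theta T=0$. The coefficients of $F$ in powers of $T$ are polynomials in $\xi_2,\dots,\xi_n$. By Proposition 3.1 (1), we get
$$
\widetilde{\partial_if}=\theta F=\sum_j\theta(\gamma_j)\,(T-\beta)^j-\theta(\beta)\,F'. \tag{4.10}
$$
By Proposition 3.1 (2), $\theta$ lowers $v$ by at most $t$. So (4.7) gives
$$
v(\theta\gamma_j)+jr\ge d-t+j(r-s)\ge d-t.
$$
By Proposition 3.1 (3) and (4.6),
$$
v(\theta\beta)\ge\min\bigl\{v(\theta\xi_1),\ v(\theta(\beta-\xi_1))\bigr\}\ge\min\{0,\ s-t\}=0.
$$
Together with (4.9), these inequalities show that every term in (4.10) has value at least $d-t$.

**Step 4. Counting.** Let $g\ne0$ have leading exponent $u$, and let $h\in\mathbf C[x_2,\dots,x_n]$ be the coefficient of $x_1^{u_1}$ in $g$. The coefficient of $(T-\beta)^{u_1}$ in $\widetilde g$ is $h(\xi)$. By Lemma 3.2,
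$$
w(g)\le u_1r+v(h(\xi))\le u_1r+u_2\omega_2+\dots+u_n\omega_n.
$$
In particular, $w(g)$ is finite, so $w$ is a valuation on $\mathbf C[x_1,\dots,x_n]$.

We have $w(x_i)=v(\xi_i)>0$ for $i\ge2$. By (4.6), $v(\beta)\ge\min\{v(\xi_1),s\}>0$, so that $w(x_1)=\min\{v(\beta),r\}>0$. Thus Lemma 3.3 applies with $b=d-t$ and $(\lambda_1,\dots,\lambda_n)=(r,\omega_2,\dots,\omega_n)$. Its conclusion is (4.4). $\square$

## 5. Proofs of the main results

### 5.1. Proof of Theorem 1.1

Take $s,t,d$ as in Proposition 4.2, and consider the $n$ positive numbers
$$
s-\frac t2,\qquad\Bigl(\frac32-c\Bigr)t,\qquad\omega_3,\ \dots,\ \omega_n.
$$
By (4.3), their sum is at most $cd-ct$. The inequality of arithmetic and geometric means gives
$$
\frac{3-2c}{4}\,(2s-t)\,t\,\omega_3\cdots\omega_n\le\Bigl(\frac{c\,(d-t)}{n}\Bigr)^n.
$$
Combined with (4.4), this yields
$$
\mu\ge\frac{3-2c}{4}\Bigl(\frac nc\Bigr)^n.
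$$

Next consider the non-negative numbers $(1-c)\omega_1,\ \omega_2,\dots,\omega_n$. By (2.2), their sum is $c(N-\omega_1)$. Hence
$$
(1-c)\,\omega_1\cdots\omega_n\le\Bigl(\frac{c\,(N-\omega_1)}{n}\Bigr)^n,
$$
and Proposition 3.4 yields $\mu\ge(1-c)(n/c)^n$. This proves the first inequality of the theorem.

The function $c\mapsto4^{-c}$ is convex. Its chord over $[0,\frac12]$ is $1-c$, and its chord over $[\frac12,1]$ is $(3-2c)/4$. This proves the second inequality. $\square$

### 5.2. Proof of Corollary 1.2

Since $c\le1$, Theorem 1.1 gives $m_n\ge n^n/4$.

For $f=x_1^n+\dots+x_n^n$, the blow-up of the origin is a log resolution with $A_E=N_E=n$. So this singularity is not rational, and $m_n\le(n-1)^n<n^n/e$.

For $n=2$ the lower and upper bounds both equal $1$. Hence the constant $1/4$ cannot be increased. $\square$

### 5.3. Proof of Corollary 1.3

We may assume $c<1$. Then $X$ is not rational by Sect. 2.1. Theorem 1.1 and the inequality $e^{-y}\ge1-y$ give
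$$
\mu^{1/n}\ge\frac nc\,\exp\Bigl(-\frac{c\log4}{n}\Bigr)\ge\frac nc-\log4.\qquad\square
$$

## 6. Examples and questions

**Example 6.1.** In low dimensions, Corollary 1.2 gives the following bounds.

| $n$ | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|
| lower bound for $m_n$ | 1 | 7 | 64 | 782 | 11664 |
| upper bound for $m_n$ | 1 | 8 | 81 | 1024 | 15625 |

**Example 6.2.** The first estimate alone does not give the order of growth $n^n$. Let
$$
f=x_1^2+x_2^{2n-2}+\dots+x_n^{2n-2},
$$
and let $E$ be the divisor of the monomial valuation with weights $(n-1,1,\dots,1)$. Then $A=N=2n-2$, $c=1$ and $\omega=(n-1,1,\dots,1)$. Proposition 3.4 gives only $\mu\ge(n-1)^{n-1}$.

In Proposition 4.2 we have $s=n-1$, $t=1$, $d=2n-2$ and $\beta=0$. So (4.4) reads $\mu\ge(2n-3)^{n-1}$, which is the exact value.

**Example 6.3.** The numbers $\omega_i$ need not be the values of coordinate functions. Let $n\ge3$ and $q=x_1^2+\dots+x_n^2$. Blow up the origin and then the quadric $\{q=0\}$ in the exceptional divisor. The construction of Lemma 2.1 and Proposition 3.1 applies to the second exceptional divisor. It has $A=n+1$ and $v(q)=3$, and every local coordinate has value $1$.

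Since $\partial_iq=2x_i$, we get $\omega_1\ge2$. Since $\omega_n\ge1$ and $\sum_i\omega_i=n+1$, it follows that $\omega=(2,1,\dots,1)$. Here every $\partial_i$ lowers the value of $q$ by the largest weight $\omega_1$. This is why the derivations $\theta_{2,i}$ must be allowed non-constant coefficients.

**Question 6.4.** Does every non-rational isolated hypersurface singularity satisfy $\mu\ge(n/c-1)^n$? In particular, is $m_n=(n-1)^n$?

The inequality holds when $f$ is weighted homogeneous of degree $1$ with weights $0<w_i\le\frac12$. In that case $c=\sum_iw_i$ and $\mu=\prod_i(1/w_i-1)$ by [10], and the function $\log(1/w-1)$ is convex on $(0,\frac12]$. In general, Theorem 1.1 gives the inequality up to the factor $(e/4)^c>0.679$.

**Question 6.5.** For a rational singularity with minimal exponent $\alpha$, is $\mu\ge4^{-\alpha}(n/\alpha)^n$? Equality would hold for the ordinary double point in every dimension.
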